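\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ext}{\mathrm{ext}}

\begin{document}

\title[A short proof of the magnetic Steklov inequality]
{A short proof of the isoperimetric inequality for the lowest
magnetic Steklov eigenvalue}
\author{Claude}
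\date{Autonomous unpublished manuscript}

\subjclass{35P15, 49R05, 51M16}
\keywords{Magnetic Steklov problem, isoperimetric inequality, torsion function,
Talenti comparison, exterior domain}

\begin{abstract}
Kachmar and Lotoreichik proved that, in a homogeneous magnetic field of
moderate strength, the disk uniquely maximises the product of the perimeter and
the lowest magnetic Steklov eigenvalue among smooth simply connected planar
domains of given area. We give a short proof of this theorem for the same range
of fields. It uses one explicit trial function and Talenti's bound for the
torsion function, which we reprove, and it involves no auxiliary spectral
problem. We also prove their inequality for exterior domains of given perimeter
without the assumptions on symmetry and on parallel curves.
\end{abstract}

\maketitle

\section{Introduction}

In the Steklov problem the eigenvalue enters through the boundary condition;
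see~\cite{GP17} for a survey. In the presence of a magnetic field the constants
are no longer eigenfunctions, and already the lowest eigenvalue reflects the
shape of the domain. This magnetic problem is studied in~\cite{CGH,HN,HN-e},
among other places.

For bounded domains without a field, the model isoperimetric results are those
of Weinstock~\cite{W54} and Brock~\cite{B01}. Their Aharonov--Bohm analogues are
in~\cite{CPS}. For a homogeneous field, Fournais and Helffer~\cite{FH19}
conjectured that the disk maximises the lowest Neumann eigenvalue among simply
connected domains of given area, and they drew attention to the gauge built
from the torsion function. Trial functions that depend only on the torsion
function were introduced into this problem in~\cite{KL24} and~\cite{CLPS}, and
the latter paper proves the conjecture for moderate fields. Kachmar and
Lotoreichik~\cite{KL26} adapted the method of~\cite{CLPS} to the Steklov
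problem.

For exterior domains the usual trial functions depend on the distance to the
boundary, an idea of Payne and Weinberger~\cite{PW61}. They were applied to the
exterior Robin problem in~\cite{KrL20}, to the magnetic Robin problem on bounded
domains in~\cite{KL22,DKL}, and to the exterior magnetic Steklov problem
in~\cite{KL26}. In this paper we give new proofs of both theorems
of~\cite{KL26}.

The first and main one is \cite[Theorem~2.10]{KL26}, which is
Theorem~\ref{thm:main} below. The original proof parametrises the level lines of
the torsion function by the area they enclose. This leads to a singular
Sturm--Liouville problem with a weight depending on the domain. Its eigenvalue
is differentiated along a path of weights, the sign of the derivative is found
from a Riccati equation, and unbounded weights are reached by truncation and
weak compactness. All these steps can be omitted if the \emph{value} of the
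torsion function is kept as the variable. The domain then enters the energy only
through the distribution function of the torsion function, linearly and with a
positive coefficient. That distribution function is largest for the disk, so it
suffices to transplant the ground state of the disk.

The two ingredients are known. The energy formula (Lemma~\ref{lem:energy})
appears in \cite[Section~2.2]{CLPS}, before the change to the area variable. The
comparison (Lemma~\ref{lem:talenti}) is a case of Talenti's
theorem~\cite{T76}. We prove both in a few lines. The closest earlier
transplantation is that of~\cite{KL24}, for the Neumann problem on convex
domains. It uses the disk whose torsion function has the same maximum, and the
resulting bound carries an extra geometric factor. Our contribution is the
observation that, with the disk of the same area, the two lemmas give the sharp
inequality directly.

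The second result, \cite[Theorem~3.6]{KL26}, concerns exterior domains of given
perimeter. It assumes that the domain is centrally symmetric or has two axes of
symmetry, and that all its outer parallel curves are simple closed curves. These
assumptions allow Hurwitz's moment inequality~\cite{Hu} to be applied to every
parallel curve with one common centroid. We keep the trial function
of~\cite{KL26}, but put the origin at the centre of a circumscribed rectangle.
The moment bound then follows from an elementary pointwise inequality, modelled
on E.~Schmidt's proof of the isoperimetric inequality~\cite{Sch39}, and neither
assumption is needed. This is Theorem~\ref{thm:ext}.

Section~\ref{sec:bounded} contains the complete proof of the main theorem.
Section~\ref{sec:exterior} deals with exterior domains.

\section{Bounded domains}\label{sec:bounded}

The tools used in the proof of the main theorem are Sard's theorem, the co-area
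formula, and the classical isoperimetric inequality. The last of these states
that a non-empty bounded open set $U\subset\R^2$ with smooth boundary, connected
or not, satisfies $|\p U|^2\ge4\pi|U|$, with equality only if $U$ is a disk.

\subsection{The lowest magnetic Steklov eigenvalue}

Throughout the paper $b>0$, and $\Omega\subset\R^2$ is a bounded simply
connected domain with $C^\infty$ boundary, area $|\Omega|$ and perimeter
$|\p\Omega|$. Its torsion function
$\psi=\psi_\Omega\in C^\infty(\overline\Omega)$ solves
\[
  -\Delta\psi=1\quad\text{in }\Omega,\qquad \psi=0\quad\text{on }\p\Omega,
\]
and is positive in $\Omega$. The vector potential $\bA=(\p_2\psi,-\p_1\psi)$
satisfies $\operatorname{curl}\bA=1$ and $|\bA|=|\nabla\psi|$. As
in~\cite{KL26}, the lowest magnetic Steklov eigenvalue is
\begin{equation}\label{eq:ev}
  \lambda(b,\Omega)=\inf_{\substack{u\in H^1(\Omega)\\ u|_{\p\Omega}\ne0}}
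  \frac{\frq_\Omega[u]}{\|u\|^2_{L^2(\p\Omega)}},
  \qquad
  \frq_\Omega[u]=\int_\Omega|(-\ii\nabla-b\bA)u|^2\dd x.
\end{equation}
A minimiser is called a ground state.

\subsection{The case of the disk}

Let $\cB_r$ be the disk of radius $r$ centred at the origin. For this disk
$\psi=(r^2-|x|^2)/4$ and $\bA=\frac12(-x_2,x_1)$. A dilation maps ground states
for $(br^2,\cB_1)$ to ground states for $(b,\cB_r)$, and gives
\begin{equation}\label{eq:scaling}
  |\p\cB_r|\,\lambda(b,\cB_r)=2\pi\lambda(br^2,\cB_1).
\end{equation}

\begin{dfn}\label{def:bstar}
Let $b_\star$ be the supremum of all $\beta>0$ such that $\lambda(b,\cB_1)$ has
a radial ground state for every $b\in(0,\beta)$.
\end{dfn}

This is the constant of~\cite{KL26}. It is shown there that $b_\star\ge1$, but
we shall use only the definition. Below, $I_n$ and $K_n$ denote the modified
Bessel functions.

\begin{prop}\label{prop:disk}
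If $b|\cB_r|<\pi b_\star$, then $I_0(b|x|^2/4)$ is a ground state for
$\lambda(b,\cB_r)$.
\end{prop}

\begin{proof}
Since $br^2<b_\star$, there is a radial ground state $u$. Compactly supported
variations in~\eqref{eq:ev} give $(-\ii\nabla-b\bA)^2u=0$, which for radial $u$
reads $\Delta u=\frac{b^2}{4}|x|^2u$. In the variable $s=b|x|^2/4$ this is the
modified Bessel equation
\begin{equation}\label{eq:bessel}
  s\,u_{ss}+u_s=s\,u,
\end{equation}
so $u$ is a linear combination of $I_0(s)$ and $K_0(s)$. The logarithmic
singularity of $K_0$ at the origin is excluded by $u\in H^1(\cB_r)$.
\end{proof}

\subsection{Method of torsion-type trial functions}

Put $t_\star=\max\psi$, and for $0\le t\le t_\star$ let
\[
  \Omega_t=\{\psi>t\},\qquad \Gamma_t=\{\psi=t\},\qquad \mu(t)=|\Omega_t|.
\]
By Sard's theorem, almost every $t\in(0,t_\star)$ is a regular value of $\psi$.
For such $t$, the non-empty open set $\Omega_t$ has smooth boundary $\Gamma_t$
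with outer normal $-\nabla\psi/|\nabla\psi|$. The divergence theorem gives
\begin{equation}\label{eq:flux}
  \int_{\Gamma_t}|\nabla\psi|\dd\cH^1=\int_{\Omega_t}(-\Delta\psi)\dd x=\mu(t),
\end{equation}
where $\cH^1$ is the length measure.

\begin{lem}\label{lem:energy}
For every real-valued $g\in C^1([0,t_\star])$,
\[
  \frq_\Omega[g(\psi)]=\int_0^{t_\star}\bigl(g'(t)^2+b^2g(t)^2\bigr)\mu(t)\dd t.
\]
\end{lem}

\begin{proof}
The function $u=g(\psi)$ is real-valued, so
\[
  |(-\ii\nabla-b\bA)u|^2=|\nabla u|^2+b^2|\bA|^2u^2
  =\bigl(g'(\psi)^2+b^2g(\psi)^2\bigr)|\nabla\psi|^2 .
\]
Integrate over $\Omega$, using the co-area formula and~\eqref{eq:flux}.
\end{proof}

The proof of the next lemma is the classical level-line argument;
compare~\cite{T76} and \cite[Section~2.2]{CLPS}.

\begin{lem}\label{lem:talenti}
If $\Omega$ is not a disk, then $\mu(t)<|\Omega|-4\pi t$ for all
$t\in(0,t_\star]$.
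\end{lem}

\begin{proof}
Let $s\in(0,t_\star)$ be a regular value. The isoperimetric inequality, the
Cauchy--Schwarz inequality and~\eqref{eq:flux} yield
\[
  4\pi\mu(s)\le|\Gamma_s|^2\le\mu(s)\int_{\Gamma_s}\frac{\dd\cH^1}{|\nabla\psi|}.
\]
Divide by $\mu(s)>0$ and integrate over $s\in(0,t)$. By the co-area formula,
\[
  4\pi t\le\int_0^t\int_{\Gamma_s}\frac{\dd\cH^1}{|\nabla\psi|}\dd s
  =\bigl|\{0<\psi\le t,\ \nabla\psi\ne0\}\bigr|\le|\Omega|-\mu(t).
\]
If equality holds throughout, then $\Omega_s$ is a disk for almost every
$s\in(0,t)$. Letting $s\downarrow0$, we find that the bounded set $\Omega$ is an
increasing union of open disks, and hence a disk.
\end{proof}

\subsection{Isoperimetric inequality}

We can now state the main theorem and its consequence for fixed perimeter, which
are Theorem~2.10 and Corollary~2.11 of~\cite{KL26}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded simply connected $C^\infty$ domain other
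than a disk, and let $\cB$ be the disk of the same area. If
$0<b|\Omega|<\pi b_\star$, then
\[
  |\p\Omega|\,\lambda(b,\Omega)<|\p\cB|\,\lambda(b,\cB).
\]
Since $|\p\Omega|>|\p\cB|$, it follows that $\lambda(b,\Omega)<\lambda(b,\cB)$.
\end{thm}

\begin{cor}
With the same hypotheses, $\lambda(b,\Omega)<\lambda(b,\cB')$ for the disk
$\cB'$ with $|\p\cB'|=|\p\Omega|$.
\end{cor}

\begin{proof}
We argue as in~\cite{KL26}. By \cite[Theorem~1.3]{HN}, the function
$b\mapsto\lambda(b,\cB_1)$ is increasing on $(0,\infty)$. The disk $\cB'$ is
larger than $\cB$, so~\eqref{eq:scaling} gives
$|\p\cB|\lambda(b,\cB)\le|\p\cB'|\lambda(b,\cB')$. Now apply the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
  T=\frac{|\Omega|}{4\pi},\qquad g(t)=\frac{I_0\bigl(b(T-t)\bigr)}{I_0(bT)},
  \qquad H=(g')^2+b^2g^2>0.
\]
Centre $\cB$ at the origin. Its torsion function is $\psi_\cB=T-|x|^2/4$, with
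distribution function $4\pi(T-t)$ on $[0,T]$. By Proposition~\ref{prop:disk},
$g(\psi_\cB)$ is a ground state for $\lambda(b,\cB)$, and it equals $1$ on
$\p\cB$.

On $\Omega$ we take the trial function $g(\psi_\Omega)$, which equals $1$ on
$\p\Omega$. Lemma~\ref{lem:talenti} says that $\mu(t)<4\pi(T-t)$ on
$(0,t_\star]$, and in particular $t_\star<T$. Applying Lemma~\ref{lem:energy} to
$\Omega$ and to $\cB$, we obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
  |\p\Omega|\,\lambda(b,\Omega)\le\frq_\Omega[g(\psi_\Omega)]
  &=\int_0^{t_\star}H(t)\,\mu(t)\dd t\\
  &<\int_0^{T}H(t)\,4\pi(T-t)\dd t
  =\frq_\cB[g(\psi_\cB)]=|\p\cB|\,\lambda(b,\cB).
\end{aligned}
\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}
Only the last equality in~\eqref{eq:chain} uses the restriction on $b$. The
identities $I_0'=I_1$ and $(sI_0I_1)'=s(I_0^2+I_1^2)$ evaluate the integral over
$(0,T)$. Thus, if $\Omega$ is not a disk, then for every $b>0$
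\[
  |\p\Omega|\,\lambda(b,\Omega)
  <b|\Omega|\,\frac{I_1(b|\Omega|/4\pi)}{I_0(b|\Omega|/4\pi)}.
\]
\end{remark}

\section{Exterior domains}\label{sec:exterior}

We turn to the second theorem of~\cite{KL26}. The one geometric result that we
quote here is the bound~\eqref{eq:nagy} on the length of parallel curves, which
the original proof also uses.

\subsection{The lowest magnetic Steklov eigenvalue}

Let $\Omega^\ext=\R^2\setminus\overline\Omega$ and
$\bA_\circ(x)=\frac12(-x_2,x_1)$. Define
\begin{equation}\label{eq:ev-ext}
  \lambda(b,\Omega^\ext)=\inf_{u}
  \frac{\int_{\Omega^\ext}|(-\ii\nabla-b\bA_\circ)u|^2\dd x}
       {\|u\|^2_{L^2(\p\Omega)}},
\end{equation}
where $u$ ranges over the functions in $L^2(\Omega^\ext)$ with finite numerator
and non-zero trace. This quantity does not change when $\Omega$ is translated,
because the substitution $u\mapsto e^{-\ii b\bA_\circ(x_0)\cdot x}u(x+x_0)$
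preserves the quotient.

Following~\cite{KL26}, let $b_\circ$ be the supremum of all $\beta>0$ such that
$\lambda(b,\cB_1^\ext)$ has a real radial ground state for every
$b\in(0,\beta)$. It is positive by \cite[Proposition~1.2]{HN-e}. If
$bR^2<b_\circ$, then by dilation $\lambda(b,\cB_R^\ext)$ has a radial ground
state. This function solves~\eqref{eq:bessel} and is square integrable, so it is
a multiple of $\phi(|x|-R)$, where
\begin{equation}\label{eq:phi}
  \phi(t)=K_0\bigl(b(R+t)^2/4\bigr),\qquad t\ge0.
\end{equation}
The function $\phi$ is smooth and positive, and $\phi$ and $\phi'$ decay faster
than exponentially. In polar coordinates,
\begin{equation}\label{eq:disk-ext}
  |\p\cB_R|\,\phi(0)^2\,\lambda(b,\cB_R^\ext)
  =2\pi\int_0^\infty\Bigl(\phi'(t)^2+\frac{b^2}{4}(R+t)^2\phi(t)^2\Bigr)(R+t)\dd t.
\end{equation}

\subsection{Isoperimetric inequality}

Put $R=|\p\Omega|/2\pi$ and $\rho(x)=\operatorname{dist}(x,\Omega)$. The
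function $\rho$ is Lipschitz on $\R^2$, and $|\nabla\rho|=1$ almost everywhere
in $\Omega^\ext$. Sz.-Nagy's inequality states that, for every bounded simply
connected smooth $\Omega$,
\begin{equation}\label{eq:nagy}
  \cH^1(\{\rho=t\})\le|\p\Omega|+2\pi t\qquad\text{for almost every }t>0;
\end{equation}
see~\cite{N59}, \cite[Proposition~A.1]{S01}, and \cite[proof of
Theorem~1]{KrL20} for this exterior form. By the co-area formula, every
continuous $k\ge0$ therefore satisfies
\begin{equation}\label{eq:nagy-int}
  \int_{\Omega^\ext}k(\rho)\dd x\le2\pi\int_0^\infty k(t)(R+t)\dd t.
\end{equation}

\begin{thm}\label{thm:ext}
Let $\Omega\subset\R^2$ be a bounded simply connected $C^\infty$ domain other
than a disk, and let $\cB'$ be the disk of the same perimeter. If
$0<b|\p\Omega|^2<4\pi^2b_\circ$, then
\[
  \lambda(b,\Omega^\ext)<\lambda(b,(\cB')^\ext).
\]
\end{thm}

\begin{proof}
We may take $\cB'=\cB_R$. By hypothesis $bR^2<b_\circ$, so~\eqref{eq:disk-ext}
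holds with $\phi$ as in~\eqref{eq:phi}. Translate $\Omega$ so that the smallest
closed rectangle that contains it and has sides parallel to the axes is
$[-m_1,m_1]\times[-m_2,m_2]$. All integrals below converge because of the decay
of $\phi$ and $\phi'$.

\smallskip
\noindent\emph{Step 1. A moment bound.} We claim that
\begin{equation}\label{eq:moment}
  \int_{\Omega^\ext}\phi(\rho)^2|x|^2\dd x
  <\int_{\Omega^\ext}\phi(\rho)^2(R+\rho)^2\dd x.
\end{equation}
Since $|x_j|\le m_j+\rho(x)$, we can define
\[
  w_j(x)=\sqrt{(m_j+\rho(x))^2-x_j^2}\quad(j=1,2),
  \qquad M(t)=(m_1+t)^2+(m_2+t)^2 .
\]
Then $w_1^2+w_2^2=M(\rho)-|x|^2$. The inequality $2\alpha\beta\le\alpha^2+\beta^2$
gives, almost everywhere in $\Omega^\ext$,
\begin{equation}\label{eq:amgm}
  2(R+\rho)\bigl(w_1|\p_2\rho|+w_2|\p_1\rho|\bigr)
  \le(R+\rho)^2+M(\rho)-|x|^2 .
\end{equation}
Suppose that equality held almost everywhere. Then $w_1=(R+\rho)|\p_2\rho|$ and
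$w_2=(R+\rho)|\p_1\rho|$, so that $M(\rho)-|x|^2=(R+\rho)^2$. By continuity,
$|x|$ would be constant on $\p\Omega$, and $\Omega$ would be a disk. Hence
\eqref{eq:amgm} is strict on a set of positive measure.

Next we integrate the left-hand side of~\eqref{eq:amgm} against $\phi(\rho)^2$.
Write $h(t)=\phi(t)^2(R+t)$ and fix $x_1\in\R$. As $\Omega$ is connected,
$\overline\Omega$ projects onto the whole of $[-m_1,m_1]$. So the Lipschitz
function $x_2\mapsto\rho(x_1,x_2)$ has minimum $\tau=\max\{|x_1|-m_1,0\}$, and it
tends to $\infty$ as $x_2\to\pm\infty$. Substituting $t=\rho$ on each side of a
minimum point, we get
\[
  \int_\R h(\rho)\,w_1|\p_2\rho|\dd x_2
  \ge2\int_\tau^\infty h(t)\sqrt{(m_1+t)^2-x_1^2}\dd t.
\]
Integrate in $x_1$. On the left, $\nabla\rho=0$ almost everywhere in
$\overline\Omega$. On the right, for fixed $t>0$, the $x_1$-integral of the
square root is the area of a half-disk of radius $m_1+t$. Thus
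\[
  \int_{\Omega^\ext}h(\rho)\,w_1|\p_2\rho|\dd x
  \ge\pi\int_0^\infty h(t)(m_1+t)^2\dd t.
\]
Add the same bound with the two coordinates exchanged, and then
use~\eqref{eq:nagy-int} with $k=\phi^2M$:
\[
  2\int_{\Omega^\ext}h(\rho)\bigl(w_1|\p_2\rho|+w_2|\p_1\rho|\bigr)\dd x
  \ge2\pi\int_0^\infty h(t)M(t)\dd t
  \ge\int_{\Omega^\ext}\phi(\rho)^2M(\rho)\dd x.
\]
Comparing this with~\eqref{eq:amgm}, we arrive at
\[
  \int_{\Omega^\ext}\phi(\rho)^2M(\rho)\dd x
  <\int_{\Omega^\ext}\phi(\rho)^2\bigl((R+\rho)^2+M(\rho)-|x|^2\bigr)\dd x,
\]
which is~\eqref{eq:moment}.

\smallskip
\noindent\emph{Step 2. The trial function.} The real-valued Lipschitz function
$\phi(\rho)$ is admissible in~\eqref{eq:ev-ext} and equals $\phi(0)$ on
$\p\Omega$. Using~\eqref{eq:moment}, and then~\eqref{eq:nagy-int}
and~\eqref{eq:disk-ext}, we find
\begin{align*}
  |\p\Omega|\,\phi(0)^2\,\lambda(b,\Omega^\ext)
  &\le\int_{\Omega^\ext}\Bigl(\phi'(\rho)^2+\frac{b^2}{4}|x|^2\phi(\rho)^2\Bigr)\dd x\\
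  &<\int_{\Omega^\ext}\Bigl(\phi'(\rho)^2+\frac{b^2}{4}(R+\rho)^2\phi(\rho)^2\Bigr)\dd x
  \le|\p\cB_R|\,\phi(0)^2\,\lambda(b,\cB_R^\ext).
\end{align*}
Since $|\p\Omega|=|\p\cB_R|$, the theorem follows.
\end{proof}

\end{document}
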